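\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\Fock}{\mathfrak{F}}
\newcommand{\pt}{\mathsf{p}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Mbar}{\overline{M}}
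\newcommand{\vacuum}{v_{\varnothing}}

\begin{document}
\title[A short proof of the Oberdieck--Pixton formula]{A short proof of the Oberdieck--Pixton formula for the Hilbert scheme of an elliptic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oberdieck and Pixton computed quantum multiplication by divisors, in all vertical curve classes, for the Hilbert schemes of points of an elliptic surface and of $E\times\BC$. We give a new proof of both formulas which stays within the genus $0$ Gromov--Witten theory of the Hilbert scheme.

A dimension count reduces the two-point operator to a scalar function. The WDVV equation then determines this function from the multiple covers of two families of lines in the Hilbert scheme of two points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Quantum multiplication by a divisor on the Hilbert scheme $S^{[n]}$ of a surface is governed by the two-pointed genus $0$ Gromov--Witten invariants. Taken for all $n$, these form an operator $\Q$ on Fock space. It was found for $\BC^2$ by Okounkov and Pandharipande \cite{OkP}, for $\mathcal A_n$-resolutions by Maulik and Oblomkov \cite{MO}, and for elliptic surfaces in vertical classes by Oberdieck and Pixton \cite{OP}.

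The proof in \cite{OP} passes through several other theories. Nesterov's wall-crossing \cite{Nes} leads to stable pairs on $S\times\BP^1$. A GW/PT correspondence, established for the purpose, leads on to curves of all genera. The resulting integrals are evaluated with double ramification cycles, the holomorphic anomaly equation of an elliptic curve, and the $\lambda_g\lambda_{g-1}$ formula.

\subsection{Main results}
By an \emph{elliptic surface} we mean a smooth projective surface with a relatively minimal elliptic fibration $\pi:S\to\Sigma$ and a section $\Sigma\subset S$. We reprove the formulas of \cite{OP} for every elliptic surface (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}) and for $E\times\BC$ (Theorem~\ref{thm:local}). Their qualitative consequence follows as well.

\begin{thm}[Oberdieck--Pixton]\label{thm:jacobi}
For an elliptic surface, the matrix entries of $\pi$-restricted quantum multiplication by a class in $H^2(S^{[n]})$ are meromorphic quasi-Jacobi forms of index $0$ whose poles lie at torsion points.
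\end{thm}

None of the theories listed above is used, and no previously computed invariant of a Hilbert scheme is needed. Besides the basic properties of Gromov--Witten classes and of Hilbert schemes, we rely on the theorems of Nakajima and Lehn, on cosection localization, on Seiler's deformation theorem, and on the Aspinwall--Morrison formula.

\subsection{Strategy of the proof}
There are four steps.
\begin{enumerate}
\item[(a)] A rational $2$-form localizes the virtual class to finitely many smooth fibers. Two subschemes joined by a rational curve satisfy Abel's relation on each smooth fiber. This cuts the support of the localized two-point class down to its expected dimension. Hence $\Q$ is described, for all $n$ and $S$, by one scalar function $c(b_1,\dots,b_r)$.
\item[(b)] On $(E\times\BC)^{[n]}$ the two operators of quantum multiplication by divisors commute. By Wick's formula this gives one linear and one quadratic equation for $c$.
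\item[(c)] The claimed answer satisfies both equations, by a computation with Poisson brackets.
\item[(d)] A solution is determined by two sequences of invariants of $(E\times\BC)^{[2]}$. Both count multiple covers of the lines of a ruled divisor.
\end{enumerate}

\subsection{Related work}
Several ideas in (a) come from \cite{OP}, where they are applied to stable maps to $S$ and to $E\times\BP^1$: the subvarieties $\sum b_ix_i=0$ of $E^r$, the comparison of a zero with a pole of the $2$-form, and the use of Seiler's theorem. Rational $2$-forms were used on Hilbert schemes by J.~Li and W.-P.~Li \cite{LL} to prove universality of the extremal invariants. Treating the two-point class as a cycle of top dimension is the method of Braverman, Maulik and Okounkov \cite{BMO}; see \cite{JT} for Hitchin systems.

The WDVV equation was used to reconstruct $\Q$ for $\mathcal A_n$-resolutions in \cite{MO}, and to solve $(\BP^1\times E)^{[2]}$ in \cite{Ob}. The work closest to (b)--(d) is DeHority's \cite{dH1,dH2}. He lets a Lie superalgebra of Hamiltonian vector fields on a torus act on the Fock space of $E\times\BC$. He also announces a Casimir-type formula for quantum multiplication, to be proved by monodromy and WDVV; we do not know of a written account of that proof. The bracket \eqref{eq:XX} and the expression \eqref{eq:casimir} below are commutative analogues of his, and their verification follows the usual flatness argument for Casimir connections. What we add is the reduction to two scalar equations, valid for all elliptic surfaces, and the uniqueness theorem for these equations.

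\subsection{Conventions}
Cohomology and Chow groups have rational coefficients. Commutators, normal ordering and permutations of tensor factors follow the Koszul sign rule. We write $D_q=q\frac{d}{dq}$ and $D_p=p\frac{d}{dp}$.

\subsection{Plan of the paper}
Section~\ref{sec:formulas} states the formulas and rewrites them in scalar form. Step (a) occupies Section~\ref{sec:loc}. Section~\ref{sec:local} derives the equations and their initial data, and Section~\ref{sec:solve} solves them.

\section{Main formulas}\label{sec:formulas}

\subsection{Cohomology}
Let $\Fock_S=\bigoplus_n H^*(S^{[n]})$, with vacuum vector $\vacuum$. For $k>0$ and $\alpha\in H^*(S)$, the Nakajima operator $\Fq_k(\alpha)$ is defined by the variety of triples $(\xi,x,\xi')$ where $\xi\subset\xi'$ differ by length $k$ at the point $x$. The operator $\Fq_{-k}(\alpha)$ is $(-1)^k$ times the transposed correspondence, and $\Fq_0=0$. By \cite{Nak,Gro},
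\[ [\Fq_k(\alpha),\Fq_l(\alpha')]=k\,\delta_{k+l,0}\int_S\alpha\alpha', \]
and $\Fock_S$ is freely generated from $\vacuum$ by the supercommuting operators $\Fq_k(\alpha)$ with $k>0$. Define $\Fq_{b_1}\cdots\Fq_{b_r}(\Gamma)$ for $\Gamma\in H^*(S^r)$ by K\"unneth decomposition. Normal ordering $:\,:$ moves negative indices to the right. Every operator on $\Fock_S$ has a unique expansion in normally ordered products. The same proofs apply in equivariant cohomology, see \cite{Vas} and \cite[Sec.~2]{Nak2}.

\subsection{Classical multiplication}
Let $\delta=c_1(\CO_S^{[n]})$. For $\alpha\in H^2(S)$ let $D(\alpha)\in H^2(S^{[n]})$ be the pullback of the class $\sum_i\pr_i^*\alpha$ on $\Sym^nS$. For projective $S$, Lehn \cite{Lehn} showed that cup product with $D(\alpha)$ and $\delta$ is given by
\begin{equation}\label{eq:lehn}
\begin{gathered}
e_\alpha=-\sum_{k>0}\Fq_k\Fq_{-k}(\Delta_*\alpha),\\
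e_\delta=-\frac16\sum_{i+j+k=0}:\!\Fq_i\Fq_j\Fq_k(\Delta_{123})\!:\;-\;\frac12\sum_{k>0}(k-1)\Fq_k\Fq_{-k}(\Delta_*K_S).
\end{gathered}
\end{equation}
Here $\Delta$ is the diagonal embedding and $\Delta_{123}$ is the class of the small diagonal.

\subsection{Main results}
A curve in $S^{[n]}$ has \emph{class} $\beta+kA$, with $\beta\in H_2(S)$, if $\delta$ has degree $k$ on it and each $D(\alpha)$ has degree $\int_\beta\alpha$. Let $S$ be an elliptic surface with fiber class $f$. The class is \emph{vertical} if $\beta\cdot f=0$. The $\pi$-restricted quantum product $*_\pi$ is defined by summing over vertical classes only. Define $\Q$ by
\[ (\Q\lambda,\mu)=\sum_{(d,k)\ne0}q^d(-p)^k\,\langle\lambda,\mu\rangle^{S^{[n]}}_{0,df+kA}. \]

Throughout, a \emph{tuple} is a sequence $b=(b_1,\dots,b_r)$ of $r\ge2$ non-zero integers with sum zero. Its \emph{level} is $|b|=\frac12\sum|b_i|$. For $\gamma\in H^2(S)$ put
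\begin{gather*}
\star^b(\gamma)=\sum_i b_i^2\,\pr_i^*(\pt_S)\prod_{l\ne i}\pr_l^*\gamma-\sum_{i<j}b_ib_j\,\pr_{ij}^*(\Delta_*^{\rm odd}\gamma)\prod_{l\ne i,j}\pr_l^*\gamma,\\
\omega_\gamma(p)=\sum_b\frac1{r!}\prod_{i=1}^r\frac{p^{b_i/2}-p^{-b_i/2}}{b_i}:\!\Fq_{b_1}\cdots\Fq_{b_r}(\star^b(\gamma))\!:\,,
\end{gather*}
where $\pt_S$ is the point class and ``odd'' selects the K\"unneth component in $H^{\rm odd}\otimes H^{\rm odd}$.

\begin{thm}[Oberdieck--Pixton]\label{thm:main}
For every elliptic surface,
\begin{align*}
\Q={}&\sum_{k>0}\log\Big(\frac{1-p^k}{1-p}\Big)\Fq_k\Fq_{-k}(\Delta_*K_S)\\
&-\Big(\int_\Sigma K_S\Big)\sum_{m,d\ge1}\frac{q^{md}}{md}\Big[\omega_{df}(p^m)+(p^{m/2}-p^{-m/2})^2e_{df}\Big].
\end{align*}
The two-point invariants vanish in all vertical classes other than $df+kA$.
\end{thm}

The divisor equation turns this into the following statement.

\begin{cor}\label{cor:main}
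Multiplication by $D(\alpha)$ and by $\delta$ with respect to $*_\pi$ is given by
$e_\alpha+(\alpha\cdot f)D_q\Q$ and $e_\delta+D_p\Q$ respectively.
\end{cor}

\subsection{The local elliptic curve}
Let $E$ be an elliptic curve with point class $\pt$. For a tuple $b$, let $\mathsf s_b:E^r\to E$ be the map $(x_i)\mapsto\sum b_ix_i$. Writing $\pt$ as a product of two classes of degree one gives
\begin{equation}\label{eq:N}
N_b:=\mathsf s_b^*\pt=\sum_ib_i^2\,\pt_i-\sum_{i<j}b_ib_j\,\Delta_{ij}^{\rm odd}\in H^2(E^r),
\end{equation}
where $\pt_i=\pr_i^*\pt$ and $\Delta_{ij}=\pr_{ij}^*\Delta_E$.

Let $\BG_m$ act on $S=E\times\BC$ with tangent weight $t$ on $\BC$. We use equivariant cohomology over $\BQ(t)$ and define $\Q$ by equivariant residues. Put $e_{dt}=-dt^2\sum_{k>0}\Fq_k\Fq_{-k}(\Delta_E)$, and define $\omega_{dt}$ using $\star^b(dt)=d^{r-1}t^rN_b$.

\begin{thm}[Oberdieck--Pixton]\label{thm:local}
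For $S=E\times\BC$,
\[ \Q=-t^2\sum_{k>0}\log\Big(\frac{1-p^k}{1-p}\Big)\Fq_k\Fq_{-k}(\Delta_E)+\sum_{m,d\ge1}\frac{q^{md}}{md}\Big[\omega_{dt}(p^m)+(p^{m/2}-p^{-m/2})^2e_{dt}\Big]. \]
\end{thm}

\subsection{Symbols}
A \emph{symbol} is a family of even classes $F_b\in H^*(E^r)$, indexed by tuples and compatible with permutations. Given a smooth fiber $\iota:E\to S$, set
\[ \Op(F)=\sum_b\frac1{r!\,b_1\cdots b_r}:\!\Fq_{b_1}\cdots\Fq_{b_r}(\iota_*F_b)\!:. \]
For $E\times\BP^1$ and $E\times\BC$ the map $\iota_*$ is injective, and so is $\Op$.

A \emph{potential} is a symmetric function $c(b)$ of tuples with values in $\BQ((p))[[q]]$, whose $q^0$-coefficient lies in $p\BQ[[p]]$. We write $c=\sum c_dq^d=\sum c_{d,k}q^dp^k$, and $cN$ for the symbol $c(b)N_b$. With
\[ \vartheta(p)=(1-p)\prod_{d\ge1}\frac{(1-pq^d)(1-p^{-1}q^d)}{(1-q^d)^2}, \]
define the potential
\begin{equation}\label{eq:c}
\cc(b)=\delta_{r,2}\log\frac{1-p^{|b|}}{\vartheta(p)}+\sum_{m,d\ge1}\frac{q^{md}}{m}\,d^{r-2}\prod_{i=1}^r(p^{mb_i}-1).
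\end{equation}
Since $\log\frac{1-p}{\vartheta(p)}=\sum_{m,d}\frac{q^{md}}m(p^{m/2}-p^{-m/2})^2$, we have $\cc(k,-k)=\log\vartheta(p^k)-\log\vartheta(p)$.

By \eqref{eq:N}, $\star^b(df)=d^{r-1}\iota_*N_b$. The quadratic part of $\Op(cN)$ is $-\sum_{k>0}c(k,-k)\Fq_k\Fq_{-k}(\Delta_*f)$, and $K_S=(\int_\Sigma K_S)f$. The formulas of Theorems~\ref{thm:main} and~\ref{thm:local} therefore read
\begin{equation}\label{eq:goal}
\Q=-\Big(\int_\Sigma K_S\Big)\Op(\cc N)\qquad\text{and}\qquad\Q=\Op(\cc N).
\end{equation}

\section{Localization to a fiber}\label{sec:loc}

The aim of this section is to show that $\Q$ has the shape \eqref{eq:goal} for some potential.

\begin{prop}\label{prop:shape}
For each elliptic curve $E$ there is a potential $c$ with the following properties.
\begin{enumerate}
\item[(i)] On $E\times\BC$ we have $\Q=\Op(cN)$.
\item[(ii)] On an elliptic surface whose smooth fibers are all isomorphic to $E$, we have $\Q=-(\int_\Sigma K_S)\Op(cN)$. The two-point invariants in the other vertical classes vanish.
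\end{enumerate}
\end{prop}

\subsection{Cosections}
Let $M$ be a Deligne--Mumford stack with a perfect obstruction theory. Let $Z\subset M$ be closed, and let $\sigma:\mathrm{Ob}_M\to\CO_M$ be defined and surjective outside $Z$. Kiem and Li \cite[Thm.~1.1]{KL} construct a class $[M]_\sigma\in A_*(Z)$ which pushes forward to $[M]^{\vir}$. We use three properties.
\begin{enumerate}
\item[(C1)] The class commutes with smooth pullback. It is zero if $\sigma$ extends to a surjection on all of $M$. If the data are $\BG_m$-equivariant, it lifts to an equivariant class which pushes forward to the equivariant virtual class. These facts follow from the construction; see also \cite[Sec.~2, 3]{CKL}.
\item[(C2)] For a family of cosections $\sigma_s$ on an open substack of $M\times\BA^1$, the class commutes with Gysin restriction to the fibers over $\BA^1$ \cite[Thm.~5.2]{KL}.
\item[(C3)] A $2$-form $\theta$ on a smooth quasi-projective variety $X$ defines a cosection on the space of stable maps $\varphi:C\to X$. It is $H^1$ of the map $\theta(-,d\varphi):\varphi^*T_X\to\omega_C$, and it is surjective wherever this map is non-zero \cite[Prop.~6.4]{KL}.
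\end{enumerate}

\subsection{A dimension count}
Let $\pi:S\to\Sigma$ be a surface as in Proposition~\ref{prop:shape}(ii), or the product of $E$ with a smooth affine curve. Write $E_y=\pi^{-1}(y)$. The canonical bundle is pulled back from $\Sigma$, so there is a rational $2$-form $\theta$ with
\[ \operatorname{div}\theta=\sum_{x\in P}\epsilon_xE_x,\qquad\epsilon_x=\pm1, \]
where $P$ is finite and each $E_x$ is smooth. Let $S^\circ=S\setminus\pi^{-1}(P)$. The induced form $\theta^{[n]}$ on $(S^\circ)^{[n]}$ is symplectic \cite{Bea}.

Fix a non-zero vertical class, and let $M$ be the space of two-pointed genus $0$ stable maps to $S^{[n]}$ in this class. Its virtual dimension is $2n-1$. Each map lies over a single point of $B=\Sym^n\Sigma$. Let $Z\subset M$ be the locus where this divisor on $\Sigma$ meets $P$. By (C3), $\theta^{[n]}$ defines a class $[M]_\sigma\in A_{2n-1}(Z)$.

Let $R^n\subset S^{[n]}\times_BS^{[n]}$ be the closed set of pairs $(\xi,\xi')$ such that
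\begin{itemize}
\item $\xi$ meets $\pi^{-1}(P)$, and
\item on each smooth fiber, the $0$-cycles of $\xi$ and $\xi'$ have the same sum in the group law.
\end{itemize}
A map from a genus $0$ curve to an elliptic curve is constant, so $\ev=(\ev_1,\ev_2)$ maps $Z$ properly to $R^n$. Put
\[ \Gamma^n=\ev_*[M]_\sigma\in A_{2n-1}(R^n). \]

Recall that the subschemes of length $k$ supported at a given point form an irreducible variety of dimension $k-1$ \cite{Bri}. Let $b$ be a tuple of level $m$, and let $L$ be a connected component of $\ker\mathsf s_b$. Consider the pairs of subschemes supported on $E_x\cong E$ whose cycles are
\[ \sum_{b_i<0}|b_i|x_i\quad\text{and}\quad\sum_{b_i>0}b_ix_i,\qquad(x_i)\in L, \]
with distinct points in each sum. They form an irreducible set of dimension $(r-1)+\sum(|b_i|-1)=2m-1$. We call its closure $W$ a \emph{block} of level $m$, length $r$ and type $(b,L)$ over $x$. The finitely many blocks of level $m$ are the components of the part of $R^m$ lying over $m\cdot x$. For $n\ge m$, let $W^{(n)}\subset R^n$ be the closure of
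\[ \{(\xi\sqcup\eta,\,\xi'\sqcup\eta):(\xi,\xi')\in W,\ \eta\in(S^\circ)^{[n-m]}\}, \]
and let $W^{(n)}$ be empty for $n<m$.

\begin{lemma}\label{lem:dim}
We have $\dim R^n\le2n-1$. The pairs meeting two of the fibers $E_x$, $x\in P$, form a set of smaller dimension.
\end{lemma}
\begin{proof}
Decompose a pair according to the fibers which it meets. As we just saw, a piece of length $m$ on a fixed smooth fiber has $2m-1$ parameters. It has $2m$ parameters if the smooth fiber moves. On one of the finitely many singular fibers it also has $2m$, since no relation is imposed there. At least one piece lies on a fixed smooth fiber.
\end{proof}

So $\Gamma^n$ is an actual cycle, and its coefficients can be read off \'etale locally.

\subsection{Locality}

\begin{lemma}\label{lem:local}
We have $\Gamma^n=\sum_Wa_W[W^{(n)}]$, summed over all blocks over all $x\in P$. The coefficients vanish unless the curve class is $df+kA$. In that case $a_W$ depends only on $E$, $d$, $k$, $\epsilon_x$ and the type of $W$.
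\end{lemma}
\begin{proof}
\emph{Step 1: Independence of $n$.} Take a general point of a $(2n-1)$-dimensional component of $R^n$. It meets exactly one fiber $E_x$ with $x\in P$, say in length $m$. Let
\[ B'\subset\Sym^m\Sigma\times\Sym^{n-m}(\Sigma\setminus P) \]
be the set of disjoint pairs. The map $B'\to B$ is \'etale. After base change to $B'$, the Hilbert scheme becomes an open subset of $S^{[m]}\times(S^\circ)^{[n-m]}$, with $2$-form $\theta^{[m]}+\theta^{[n-m]}$. The moduli space becomes a disjoint union $M_0\sqcup M_+$, according to whether or not the map to the second factor is constant.

On $M_+$ consider the forms $s\theta^{[m]}+\theta^{[n-m]}$ for $s\in\BA^1$. By (C3) their cosections are all surjective outside $Z$, and for $s=0$ the cosection is defined and surjective everywhere. By (C1) and (C2), $M_+$ contributes zero.

The space $M_0$ is open in $\Mbar_{0,2}(S^{[m]})\times(S^\circ)^{[n-m]}$. As the genus is $0$, its obstruction sheaf and cosection come from the first factor. By (C1), $\Gamma^n$ pulls back to the product of $\Gamma^m$ with the diagonal. Hence our component occurs in $\Gamma^n$ only if it is $W^{(n)}$ for a block $W$ over $x$, and its coefficient is that of $W$ in $\Gamma^m$. If this coefficient is non-zero, some stable map lies over $m\cdot x$, so the class is $df+kA$.

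\emph{Step 2: Independence of $(S,\theta)$.} Choose an \'etale neighborhood $U$ of $x$ over which the fibration is $E\times U$, and an \'etale coordinate $u:U\to\BC$ vanishing only at $x$. Near $m\cdot x$, the variety $\Sym^mU$ is \'etale over both $\Sym^m\Sigma$ and $\Sym^m\BC$. The Hilbert schemes and moduli spaces correspond under base change.

After shrinking $U$ we have $\theta=g\,u^{\epsilon_x}du\wedge dz$, where $g$ is a unit and $dz$ is a fixed non-zero $1$-form on $E$. Replace $g$ by $g_s=1-s+sg$. Apply (C2) over the open subset of $\Sym^mU\times\BA^1$ where $g_s$ has no zero on the divisor. The localized class pushes forward to a cycle of top dimension on an open subset of $R^m\times\BA^1$ which contains $W\times\{0,1\}$. So the coefficient of $W$ is the same for $s=0$ and $s=1$. Thus $a_W$ may be computed on $(E\times\BC,\ u^{\epsilon_x}du\wedge dz)$.
\end{proof}

The Nakajima operators have expansions of the same kind. We say that a block $W'$ is \emph{later} than $W$ if it has larger level, or equal level and smaller length.

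\begin{lemma}\label{lem:nak}
Let $W$ be a block of type $(b,L)$ over $x$. On $H^*(S^{[n]})$, the operator $:\!\Fq_{b_1}\cdots\Fq_{b_r}(\iota_*[L])\!:$ is given by a cycle $\sum_{W'}a_{W,W'}[W'^{(n)}]$, summed over blocks over $x$. The coefficients depend only on $E$ and the two types. We have $a_{W,W}\ne0$, and all other blocks which occur are later than $W$.
\end{lemma}
\begin{proof}
Compose the Nakajima correspondences and intersect with $L\subset S^r$, using refined intersection products \cite[Ch.~8]{Ful}. This gives a class of dimension $2n-1$ on the space of chains of subschemes in which the $i$-th step changes the length by $b_i$ at $x_i$, with $(x_i)\in L$ and all removals made first. The two ends of a chain form a point of $R^n$, so we obtain a cycle on $R^n$.

Every step takes place on $E_x$. After the base change of Step 1 the chains are therefore constant in the second factor, and the cycle is again a product with the diagonal. The charts of Step 2 show that its coefficients do not depend on $S$.

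The space of chains is empty for $n<|b|$. For $n=|b|$, the two ends have cycles $\sum_{b_i<0}|b_i|x_i$ and $\sum_{b_i>0}b_ix_i$. Where the points in each sum are distinct, the class is up to sign the flat pullback of $[L]$, and it gives a non-zero multiple of $W$. The remaining locus lies in blocks of smaller length.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:shape}}
By Lemma~\ref{lem:nak}, the passage from blocks to Nakajima cycles is triangular and independent of $n$ and $S$. The components $L$ of $\ker\mathsf s_b$ are translates of each other, so each $[L]$ is a multiple of $N_b$. By Lemma~\ref{lem:local}, there are functions $c^+$ and $c^-$, depending only on $E$, such that for projective $S$
\[ \Q=\sum_{x\in P}\Op(c^{\epsilon_x}N). \]
They are potentials: by ampleness, the classes $df+kA$ of curves in a given $S^{[n]}$ have $k$ bounded below for each $d\ge0$, and $k>0$ if $d=0$.

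On $E\times\BP^1$ we may take $\theta$ with two poles, or with three poles and one zero. Since $\Op$ is injective there, $c^+=-c^-$. Put $c=c^-$. As $\sum\epsilon_x=\int_\Sigma K_S$, part (ii) follows.

On $E\times\BC$ take the invariant form $\theta=u^{-1}du\wedge dz$. All the classes above lift to $A^{\BG_m}_{2n-1}(R^n)$. By Lemma~\ref{lem:dim} this group equals $A_{2n-1}(R^n)$. The same identities thus hold equivariantly, which proves (i). \qed

\section{The surface $E\times\BC$}\label{sec:local}

In this section $S=E\times\BC$, and $c$ is the potential of Proposition~\ref{prop:shape}.

\subsection{Classical multiplication}
Let $e_\pt$ and $e_\delta$ denote equivariant cup product with $D(\pt)$ and $\delta$. We need the equivariant form of \eqref{eq:lehn} only up to an error term, and we deduce this from the projective case. Define
\[ F^\pt_{(k,-k)}=k^2\pt_1\pt_2,\qquad F^\delta_{(b_1,b_2,b_3)}=-b_1b_2b_3\,\Delta_{12}\Delta_{23},\qquad\kappa(k,-k)=-\tfrac12(|k|-1), \]
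and let each vanish on all other tuples. Since $\iota_*=t$ and $K_S=-t$, the right hand sides of \eqref{eq:lehn} become $t^{-1}\Op(F^\pt)$ and $t^{-1}\Op(F^\delta)+\Op(\kappa N)$.

\begin{lemma}\label{lem:lehn}
The symbols of $e_\pt$ and $e_\delta$ are $t^{-1}F^\pt+O(t)$ and $t^{-1}F^\delta+\kappa N+O(t)$.
\end{lemma}
\begin{proof}
By homogeneity, the difference of the two sides of either formula \eqref{eq:lehn} on $E\times\BC$ is $\sum_{j\ge0}t^{1-j}\Op(G^j)$, with $G^j_b\in H^{2j}(E^r)$. The localized Fock space of $E\times\BP^1$ is the tensor product of those of its two charts, and both sides of \eqref{eq:lehn} are sums of the operators of the two factors. The difference on $E\times\BP^1$ therefore has normally ordered coefficients proportional to
\[ \sum_j\big(t^{1-j}[0]^{\times r}+(-t)^{1-j}[\infty]^{\times r}\big)\otimes G^j_b. \]
By Lehn's theorem these lie in $t\cdot H^*_{\BG_m}((\BP^1)^r\times E^r)$. Integrating over $(\BP^1)^r$ against $\pr_1^*[0]$ gives $\sum_jt^{2-j}G^j_b$, so $G^j=0$ for $j\ge2$. Integrating against $1$ then gives $2G^1_b$, so $G^1=0$.
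\end{proof}

\subsection{The WDVV equation}
For a tuple $b$ and $I\subset\{1,\dots,r\}$, let $b_I$ be the corresponding subsequence, $s_I$ its sum, and $J$ the complement of $I$. Let $b^{ij}$ be obtained by replacing the two entries $b_i,b_j$ with $b_i+b_j$. Functions of tuples are set to zero on sequences with a zero entry. For symmetric functions $a,a'$ define
\begin{align*}
\{a,a'\}(b)&=\sum_Is_I\;a(b_I,-s_I)\,a'(b_J,s_I),\\
(\CD a)(b)&=\frac12\sum_{l=1}^r|b_l|\Big(b_l\,a(b)+\sum_{\substack{i+j=b_l\\ ij>0}}a(b_1,\dots,b_{l-1},i,j,b_{l+1},\dots,b_r)\Big).
\end{align*}
Only tuples of level at most $|b|$ appear on the right.

\begin{prop}\label{prop:wdvv}
For every tuple $b$ and every $v\in\BQ^r$ with $\sum b_iv_i=0$,
\begin{equation}\tag{A}\label{eq:A}
D_pc(b)\sum_ib_iv_i^2=\sum_{i<j}b_ib_j(v_i-v_j)^2\,D_qc(b^{ij}).
\end{equation}
Moreover,
\begin{equation}\tag{B}\label{eq:B}
\CD D_qc+\{D_qc,D_pc\}=0.
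\end{equation}
\end{prop}
\begin{proof}
The operators $e_\pt+D_q\Q$ and $e_\delta+D_p\Q$ of quantum multiplication commute, and so do $e_\pt$ and $e_\delta$. Hence
\begin{equation}\label{eq:wdvv}
[e_\pt,D_p\Q]-[e_\delta,D_q\Q]+[D_q\Q,D_p\Q]=0.
\end{equation}
The operators $\phi_k(\alpha)=\Fq_k(\iota_*\alpha)/k$ satisfy $[\phi_{-s}(\alpha),\phi_s(\alpha')]=\frac ts\int_E\alpha\alpha'$. By Wick's formula, $\Op(F)\Op(G)$ has symbol
\[ \sum_{m\ge0}\frac{t^m}{m!}\sum_I\ \sum_{\substack{s_1,\dots,s_m>0\\ \sum s_i=s_I}}\frac1{s_1\cdots s_m}\int_{E^m}F_{(b_I,-s)}\,G_{(b_J,s)}, \]
where the last $m$ variables of $F$ and $G$ are identified and integrated out. In a commutator the terms with $m=0$ cancel, and those with $m=1$ combine to a sum over all $s\ne0$. We claim that, modulo $t^2$, the commutators have the following symbols:
\begin{align*}
[e_\pt,\Op(aN)]:&\quad a(b)\,N_b\sum_ib_i\pt_i,\\
[e_\delta,\Op(aN)]:&\quad N_b\sum_{i<j}b_ib_j\,a(b^{ij})\,\Delta_{ij}\;-\;t\,(\CD a)(b)\,N_b,\\
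[\Op(aN),\Op(a'N)]:&\quad t\,\{a,a'\}(b)\,N_b.
\end{align*}

For the third line, note that $N_{(b_I,-s)}N_{(b_J,s)}=N_{(b_I,-s)}N_b$. This integrates to $s^2N_b$, since multiplication by $s$ on $E$ has degree $s^2$.

In the other two lines, the error terms of Lemma~\ref{lem:lehn} contribute $O(t^2)$. The terms without $t$ are the single contractions with $F^\pt$ and $F^\delta$; here we use that $N_b$ restricts to $N_{b^{ij}}$ on the diagonal $x_i=x_j$. The symbol $\kappa N$ contributes $t\{\kappa,a\}N$, and $\{\kappa,a\}(b)=-\frac12\sum_lb_l|b_l|\,a(b)$ is the first part of $-\CD a$. A double contraction with $F^\delta$ splits an entry $b_l$ into two entries of the same sign. It occurs in $e_\delta\Op(aN)$ for $b_l>0$ and in $\Op(aN)e_\delta$ for $b_l<0$, in both cases with coefficient $-\frac t2b_l$. This gives the second part of $-\CD a$, and proves the claim.

The coefficient of $t^1$ in \eqref{eq:wdvv} is now \eqref{eq:B}. The coefficient of $t^0$ says that $N_b$ annihilates the class
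\[ D_pc(b)\sum_ib_i\pt_i-\sum_{i<j}b_ib_j\,D_qc(b^{ij})\,\Delta_{ij}. \]
In the exterior algebra $H^*(E^r)$, the annihilator of $N_b$ is the ideal generated by $\mathsf s_b^*H^1(E)$. For $v\in\BZ^r$ with $\sum b_iv_i=0$, pullback along $E\to E^r$, $x\mapsto(v_ix)$, kills this ideal. It sends $\pt_i$ to $v_i^2\pt$ and $\Delta_{ij}$ to $(v_i-v_j)^2\pt$. This proves \eqref{eq:A}.
\end{proof}

\subsection{Two points}

\begin{prop}\label{prop:initial}
For all $j\ge1$,
\begin{equation}\tag{I}\label{eq:I}
c(1,-1)=0,\qquad c_{0,j}(2,-2)=\frac{(-1)^{j-1}}j,\qquad c_{j,-2j}(2,-2)=-\frac1j.
\end{equation}
\end{prop}
\begin{proof}
The first equality holds because $S$ contains no rational curve.

The fibers of $S^{[2]}\to\Sym^2\BC$ over reduced divisors are abelian surfaces. Each of the other fibers is a union of two ruled surfaces over elliptic curves. So the rational curves in $S^{[2]}$ are the fibers of two $\BP^1$-bundles $\varpi:H\to\Lambda$ with $\Lambda\cong E\times\BC$:
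\[ H=\BP(T_S)\to S\qquad\text{and}\qquad H=\Sym^2E\times\BC\to\operatorname{Pic}^2(E)\times\BC. \]
The first $H$ is the divisor of non-reduced subschemes, of class $-2\delta$, and its lines have class $A$. The lines of the second meet the first transversally in four points and have class $f-2A$. These classes are independent, so a stable map in $j$ times either class covers a single line.

The canonical bundles of $S^{[2]}$ and $\Lambda$ are trivial of weights $-2t$ and $-t$. By adjunction, the normal bundle $\nu$ of $H$ is $\omega_{H/\Lambda}$ twisted by the weight $t$. It is negative on the lines, so the moduli space is the smooth stack $\Mbar_{0,2}(H/\Lambda,j)$, with obstruction bundle $H^1(C,\varphi^*\nu)$. Consider the Euler sequence $0\to\omega_{H/\Lambda}\to V\to\CO\to0$, where $V$ restricts to $\CO(-1)^{\oplus2}$ on each line. It shows that the Euler class of the obstruction bundle is $t$ times that of a twist of $H^1(C,\varphi^*V)$. The Aspinwall--Morrison formula \cite{Man,Voi} states that
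\[ \int_{\Mbar_{0,0}(\BP^1,j)}e\big(H^1(C,\varphi^*\CO(-1)^{\oplus2})\big)=j^{-3}. \]
The two markings contribute $j^2$, so $\ev_*[M]^{\vir}=\frac tj[H\times_\Lambda H]$.

Take $\lambda=\Fq_2(1)\vacuum$ and $\mu=\Fq_2(\pt)\vacuum$. The classes $\varpi_*(\lambda|_H)$ and $\varpi_*(\mu|_H)$ are $-2$ and $-2\pt$ for the first bundle. They are $4$ and $\pt$ for the second, because its non-reduced locus maps to $\Lambda$ by doubling on $E$. Since $\int_\Lambda\pt=1/t$, we find $\langle\lambda,\mu\rangle=4/j$ in both cases. On the other hand, the Heisenberg relations give $(\Op(cN)\lambda,\mu)=-4c(2,-2)$. Taking the sign $(-1)^k$ in the definition of $\Q$ into account, we obtain \eqref{eq:I}.
\end{proof}

\section{Solving the equations}\label{sec:solve}

\subsection{Existence}

\begin{prop}\label{prop:exist}
The potential $\cc$ of \eqref{eq:c} satisfies \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:I}.
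\end{prop}

Condition \eqref{eq:I} is read off from $\cc(k,-k)=\log\vartheta(p^k)-\log\vartheta(p)$. For the two equations we rewrite $\cc$. Identify a symmetric function $a$ with the series $\sum_b\frac1{r!}a(b)\,y_{b_1}\cdots y_{b_r}$ in variables $y_k$, $k\ne0$. Then
\[ \{a,a'\}=\sum_{k\ne0}k\,\frac{\partial a}{\partial y_{-k}}\frac{\partial a'}{\partial y_k} \]
is a Poisson bracket. Let $y(z)=\sum y_kz^k$, and write $y'=z\frac{d}{dz}y$. For $\gamma=(d,s)\ne0$ set
\[ X_\gamma=\tfrac1d\,[z^s]\,e^{dy(z)}\ \ (d\ne0),\qquad X_{(0,s)}=y_s,\qquad C_\gamma=X_\gamma X_{-\gamma}. \]
For $d\ne0$ this means
\begin{equation}\label{eq:C}
C_{(d,s)}(b)=\sum_{I:\,s_I=s}d^{|I|-1}(-d)^{|J|-1}=-d^{r-2}\,[z^s]\prod_i(z^{b_i}-1).
\end{equation}
Order $\BZ^2$ lexicographically and put $\ee=\sum_{k>0}y_ky_{-k}$. Ignoring constant terms in the $y_k$, \eqref{eq:c} becomes
\begin{equation}\label{eq:casimir}
\cc=\sum_{\gamma=(d,s)>0}\log(1-q^dp^s)\,C_\gamma-\log\vartheta(p)\cdot\ee.
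\end{equation}
For a given tuple and power of $q$, only finitely many terms contribute to this sum and to those below.

\begin{proof}[Proof of \eqref{eq:A}]
For any subset $I$ we have
\[ P_I:=\sum_{i<j\in I}b_ib_j(v_i-v_j)^2=s_I\sum_{i\in I}b_iv_i^2-\Big(\sum_{i\in I}b_iv_i\Big)^2. \]
For $r=2$ both sides of \eqref{eq:A} vanish. For $I=\{1,2,3\}$ and $r=3$ we have $P_I=0$. So the terms of \eqref{eq:casimir} involving $\ee$ or $C_{(0,s)}$ satisfy \eqref{eq:A}. For the other terms it suffices to show that
\begin{equation}\label{eq:AC}
s\,C_{(d,s)}(b)\sum_ib_iv_i^2=d\sum_{i<j}b_ib_j(v_i-v_j)^2\,C_{(d,s)}(b^{ij}).
\end{equation}
The expression \eqref{eq:C} vanishes if an entry is zero, so it applies to every $b^{ij}$. It turns the right hand side into $\sum_{s_I=s}d^{|I|-1}(-d)^{|J|-1}(P_I-P_J)$. Since $\sum b_iv_i=0$, we have $P_I-P_J=s\sum_ib_iv_i^2$. This proves \eqref{eq:AC}, even for rational $d\ne0$.
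\end{proof}

\begin{proof}[Proof of \eqref{eq:B}]
We have $\CD\ee=0$, and $\ee$ Poisson commutes with every function of tuples. So we may drop the last term of \eqref{eq:casimir}.

For $\alpha=(d_1,s_1)$ and $\beta=(d_2,s_2)$ let $\langle\alpha,\beta\rangle=d_1s_2-d_2s_1$. From $\partial X_{(d,s)}/\partial y_k=[z^{s-k}]e^{dy}$ we get, for $\alpha+\beta\ne0$,
\begin{equation}\label{eq:XX}
\{X_\alpha,X_\beta\}=[z^{s_1+s_2}]\,(d_1y'-s_1)\,e^{(d_1+d_2)y}=\langle\alpha,\beta\rangle X_{\alpha+\beta}.
\end{equation}
By the Leibniz rule, $\{C_\alpha,C_\beta\}=\langle\alpha,\beta\rangle(T_{\alpha,\beta}-T_{\alpha,-\beta})$ for $\alpha\neq\pm\beta$, where
\[ T_{\alpha,\beta}=X_\alpha X_\beta X_{-\alpha-\beta}+X_{-\alpha}X_{-\beta}X_{\alpha+\beta}. \]
Note that $T_{\alpha,\beta}=T_{\alpha+\beta,-\beta}=T_{\alpha,-\alpha-\beta}$. The series $h_{(d,s)}=q^dp^s/(1-q^dp^s)$ satisfy $h_\alpha h_\beta-h_{\alpha+\beta}h_\beta-h_\alpha h_{\alpha+\beta}=h_{\alpha+\beta}$. Therefore
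\begin{align*}
\{D_q\cc,D_p\cc\}&=\frac12\sum_{\substack{\alpha,\beta>0\\ \alpha\ne\beta}}\langle\alpha,\beta\rangle^2h_\alpha h_\beta\,(T_{\alpha,\beta}-T_{\alpha,-\beta})
=\frac12\sum_{\alpha,\beta>0}\langle\alpha,\beta\rangle^2h_{\alpha+\beta}\,T_{\alpha,\beta}.
\end{align*}
In the second step we reindexed the terms $T_{\alpha,-\beta}$, writing the larger of $\alpha,\beta$ as the smaller plus a positive vector. Since $\CD D_q\cc=-\sum d\,h_\gamma\,\CD C_\gamma$, it remains to prove that for $\gamma=(d,s)$ with $d>0$,
\begin{equation}\label{eq:last}
\frac12\sum_{\substack{\alpha+\beta=\gamma\\ \alpha,\beta>0}}\langle\alpha,\beta\rangle^2\,T_{\alpha,\beta}=d\,\CD C_\gamma.
\end{equation}
We show that both sides equal $d\,(Y_\gamma X_{-\gamma}+X_\gamma Y_{-\gamma})$, where
\[ Y_{(d,s)}=\frac12\sum_k\big(d^2k^2+dk|k|\big)\,y_kX_{(d,s-k)}. \]

\emph{The left hand side.} For fixed $d_1,d_2>0$ with sum $d$, differentiating $e^{d_1y}$ and $e^{d_2y}$ twice gives
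\[ \sum_{s_1+s_2=s}\langle\alpha,\beta\rangle^2X_\alpha X_\beta=d\,[z^s]\,y''e^{dy}=d^2\sum_kk^2y_kX_{(d,s-k)}. \]
There are $d-1$ such pairs $(d_1,d_2)$. The terms with $d_1=0$ or $d_2=0$ add $2d^2\sum_{k>0}k^2y_kX_{(d,s-k)}$. Altogether $\frac12\sum\langle\alpha,\beta\rangle^2X_\alpha X_\beta=d\,Y_\gamma$. The substitution $y_k\mapsto-y_{-k}$ sends $X_\alpha$ to $-X_{-\alpha}$ and $Y_\gamma$ to $Y_{-\gamma}$, which takes care of the other half of $T_{\alpha,\beta}$.

\emph{The right hand side.} Summing a geometric series gives, for all $k\ne0$,
\[ |k|\sum_{\substack{i+j=k\\ ij>0}}(z^i-1)(z^j-1)=k^2(z^k+1)-k\,\frac{z+1}{z-1}\,(z^k-1). \]
Insert this into $\CD$ applied to \eqref{eq:C}. The last term drops out because $\sum b_l=0$, and we obtain
\[ \CD C_\gamma(b)=-\frac{d^{r-2}}2\,[z^s]\sum_l\Big((db_l^2+b_l|b_l|)\,z^{b_l}+(db_l^2-b_l|b_l|)\Big)\prod_{i\ne l}(z^{b_i}-1). \]
Expanding as in \eqref{eq:C}, the two summands are $Y_\gamma X_{-\gamma}$ and $X_\gamma Y_{-\gamma}$. This proves \eqref{eq:last} and Proposition~\ref{prop:exist}.
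\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{prop:unique}
If a potential $c$ satisfies \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:I}, then $c=\cc$.
\end{prop}

Suppose that $w=c-\cc$ is non-zero, and let $n$ be the lowest level on which it does not vanish. By \eqref{eq:I}, $n\ge2$. We restrict all functions to levels at most $n$. A tuple of level $n$ is written $b=(\lambda|\mu)$, where the partitions $\lambda,\mu$ of $n$ record its positive and negative entries. Thus $r=\ell(\lambda)+\ell(\mu)$.

\begin{lemma}\label{lem:line}
On level $n$, the coefficient $w_{d,k}$ is a multiple of
\[ u_{d,k}(\lambda|\mu)=(-1)^{\ell(\mu)}(nd)^{r-2}k^{2n-r}\qquad(\text{with }0^0=1). \]
\end{lemma}
\begin{proof}
We may assume $(d,k)\ne0$. Merging two entries of opposite sign lowers the level, so \eqref{eq:A} gives
\[ k\,w_{d,k}(b)\sum_ib_iv_i^2=d\sum_{i<j,\ b_ib_j>0}b_ib_j(v_i-v_j)^2\,w_{d,k}(b^{ij}). \]
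For $r\ge3$ the non-degenerate form $\sum b_iv_i^2$ cannot vanish on a hyperplane. If $k\ne0$, then $w_{d,k}$ is therefore determined by $w_{d,k}(n|n)$. The function $u_{d,k}$ is a non-zero solution. This is clear for $d=0$. For $d>0$ it follows from \eqref{eq:AC}, because $u_{d,k}$ is proportional to $C_{(nd/k,\,n)}$, which vanishes on lower levels.

Let $k=0$. The right hand side does not change if we add a constant to all $v_i$ with $b_i>0$, so it vanishes for all $v\in\BQ^r$. Hence every $w_{d,0}(b^{ij})$ is zero, and $w_{d,0}$ is supported on $(1^n|1^n)$.
\end{proof}

We record two computations. Let $\|b\|=\sum\lambda_i^2-\sum\mu_j^2$, and let $m_j(\lambda)$ be the number of parts of $\lambda$ equal to $j$. Directly from the definitions,
\begin{align}
\CD u_{d,k}(b)&=\tfrac12(k+nd)\,\|b\|\,(-1)^{\ell(\mu)}(nd)^{r-2}k^{2n-r-1}\qquad(r<2n),\label{eq:Du}\\
\{a,y_jy_{-j}\}(b)&=-j\,\big(m_j(\lambda)-m_j(\mu)\big)\,a(b).\label{eq:count}
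\end{align}
In particular, for $b^\circ=(2,1^{n-2}|1^n)$ we have
\begin{equation}\label{eq:nonzero}
\CD u_{d,k}(b^\circ)\ne0\qquad\text{if }d>0\text{ and }k\ne-nd.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Let $d=\max(1,\operatorname{ord}_qw)$. Subtract the equations \eqref{eq:B} for $c$ and $\cc$, and take the coefficient of $q^d$:
\begin{equation}\label{eq:diff}
\CD w_d+\{w_d,D_pc_0\}+\{\cc_1,D_pw_0\}=0.
\end{equation}
The last term is zero unless $d=1$. Since $c_0=O(p)$, Lemma~\ref{lem:line} and \eqref{eq:nonzero} yield:
\begin{itemize}
\item[$(*)$] If $w_d\ne0$ has order $k$ in $p$, and the last term of \eqref{eq:diff} is $O(p^{k+1})$, then $k=-nd$.
\end{itemize}
Let $U$ be the function equal to $(-1)^{\ell(\lambda)}$ on level $n$ and to zero below. It is proportional to $u_{d,-nd}$, and $\cc_1=p^{-n}U+O(p^{1-n})$ by \eqref{eq:c}. So the last term of \eqref{eq:diff} is $O(p^{1-nd})$. By $(*)$, there is $a\in\BQ$ with
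\[ w_d=a\,p^{-nd}\,U+O(p^{1-nd}). \]

\emph{Step 1: $a=0$.} For $n=2$ this is part of \eqref{eq:I}. Let $n\ge3$. The coefficient of $p^{1-nd}$ in \eqref{eq:diff} is
\[ \CD w_{d,1-nd}+\{U,\ a\,c_{0,1}+w_{0,1}\}=0. \]
Here $c_{0,1}=\ee-y_1y_{-1}+w_{0,1}$, and $w_{0,1}$ is a multiple of $y_ny_{-n}$ by Lemma~\ref{lem:line}. Divide by $U(b)$ and use \eqref{eq:Du} and \eqref{eq:count}. For some constants $a',a''$ we get
\[ a''\rho^r\|b\|+\Phi(\lambda)-\Phi(\mu)=0,\qquad\text{where }\rho=\frac{nd}{nd-1},\quad\Phi=a\,m_1+a'm_n. \]
Add these equations for the three tuples
\[ (2,1^{n-2}\,|\,1^n),\qquad(3,1^{n-3}\,|\,2,1^{n-2}),\qquad(1^n\,|\,3,1^{n-3}). \]
The terms $\Phi$ cancel, leaving
\[ 0=a''\big(2\rho^{2n-1}+4\rho^{2n-3}-6\rho^{2n-2}\big)=2a''\rho^{2n-3}(\rho-1)(\rho-2). \]
Since $1<\rho<2$, we have $a''=0$. The equation for the first tuple now reads $-2a=0$.

\emph{Step 2: Conclusion.} If $w_0=0$, then $w_d\ne0$, and $(*)$ contradicts $a=0$. So $w_0\ne0$ and $d=1$. By \eqref{eq:I} and Lemma~\ref{lem:line} this forces $n\ge3$. Write $D_pw_0=a_0\,p^j\,y_ny_{-n}+O(p^{j+1})$ with $a_0\ne0$ and $j\ge1$. By $(*)$ and Step 1, $w_1=O(p^{j-n})$. The coefficient of $p^{j-n}$ in \eqref{eq:diff} is
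\[ \CD w_{1,j-n}+a_0\{U,y_ny_{-n}\}=0. \]
By \eqref{eq:count} the bracket vanishes at $b^\circ$, so $w_{1,j-n}=0$ by \eqref{eq:nonzero}. But the bracket does not vanish at $(n|1^n)$. This is a contradiction.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:local}]
By Propositions~\ref{prop:wdvv}, \ref{prop:initial} and~\ref{prop:unique}, the potential of Proposition~\ref{prop:shape} equals $\cc$ for every $E$. By \eqref{eq:goal} this proves Theorem~\ref{thm:local}, and Theorem~\ref{thm:main} for surfaces with constant $j$-invariant.

Let $S$ be any elliptic surface, with Euler number $12\chi$. If $\chi=0$, all fibers are smooth and $j$ is constant. For $\chi>0$ we use Seiler's theorem \cite[Ch.~I, Thm.~4.10]{FM}: elliptic surfaces with the same base genus and the same $\chi>0$ are deformation equivalent through elliptic surfaces. Let $\Sigma'\to\Sigma$ be a double cover with $2\chi$ branch points. The minimal resolution of $(\Sigma'\times E)/\pm1$ is an elliptic surface over $\Sigma$ with constant $j$. It has $2\chi$ fibers of type $I_0^*$, hence Euler number $12\chi$. The statement of Theorem~\ref{thm:main} is deformation invariant, so it holds for $S$.
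\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jacobi}]
With $B_j$ the Bernoulli numbers and $B_1=0$, the series
\[ \A_j(p)=\frac{B_j}j+\frac{\delta_{j,1}}2\,\frac{p+1}{p-1}-\sum_{m,d\ge1}d^{j-1}\big(p^m+(-1)^jp^{-m}\big)q^{md} \]
are meromorphic quasi-Jacobi forms of index $0$ with poles at lattice points \cite{Zag,Lib}. So $\A_j(p^s)$ has poles only at torsion points for $s\neq0$, and $\A_j(1)$ is quasi-modular for $j\ge2$. For $r\ge3$, expanding the product in \eqref{eq:c} gives
\[ D_q\cc(b)=-\frac12\sum_I(-1)^{|J|}\A_r(p^{s_I}),\qquad D_p\cc(b)=-\frac12\sum_I(-1)^{|J|}s_I\,\A_{r-1}(p^{s_I}). \]
For $r=2$ we use $D_q\log\vartheta=\A_2(p)-\A_2(1)$ and $D_p\log\vartheta=\A_1(p)+\frac12$. Only finitely many tuples act on $H^*(S^{[n]})$, so Corollary~\ref{cor:main} gives the claim for $D(\alpha)$ and $\delta$. Together with products of classes of degree one, these span $H^2(S^{[n]})$. Such products have degree zero on rational curves and receive no quantum correction.
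\end{proof}

\end{document}
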